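\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\Ner}{\mathcal N}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\uno}{\mathbf 1}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\id}{\operatorname{id}}

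\begin{document}

\title[Fiber functors without lattices]{Fiber functors for totally disconnected
groups without lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A compact open subgroup $K$ of a totally disconnected group $G$ determines a
rigid C$^*$-tensor category $\C(G,K)$. If $K$ has a complement in $G$, this
category comes from a crossed action of a matched pair and has a fiber functor.
Vaes and Valvekens asked whether a fiber functor forces a complement, and
whether one can exist when $G$ is not unimodular. We classify the unitary fiber
functors on $\C(G,K)$ in terms of closed subgroups $P$ with $G=PK$ acting on
certain central algebras. We show that for Neretin's group of the trivalent
tree, which is simple and has no lattices, $\C(G,K)$ is the representation
category of a compact matrix quantum group of Kac type. In higher valency there
is no unitary fiber functor. We also construct fiber functors for
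non-unimodular groups: the ranges of the modular functions that allow a
dimension-preserving one are exactly the groups of rational squares. As an
application, the bicrossed product attached to the $(d+1)$-regular tree is
monoidally equivalent to a coamenable compact quantum group if and only if $d$
is a square.
\end{abstract}

\maketitle

\section{Introduction}

By Tannaka--Krein duality, a compact quantum group is a rigid C$^*$-tensor
category together with a unitary fiber functor. Deciding whether a given
category has such a functor is therefore a way of looking for new quantum
groups. A large supply of categories comes from totally disconnected locally
compact groups. If $K$ is a compact open subgroup of such a group $G$, the
$G$-equivariant Hilbert bundles over $G/K\times G/K$ form a rigid C$^*$-tensor
category $\C(G,K)$, denoted $\C_f(K<G)$ in \cite{AV}.

In this paper we describe all unitary fiber functors on $\C(G,K)$, and we
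construct some for groups that contain no lattice.

\medbreak A special case is related to Natale's theory of crossed actions \cite{Na}.
Suppose that $K$ has a \emph{complement}, that is, a subgroup $\Gamma$ with
$G=\Gamma K$ and $\Gamma\cap K=\{1\}$. Then $(K,\Gamma)$ is a matched pair. The
group $K$ acts on $\Gamma$-graded spaces by functors which are not monoidal,
and the matched pair corrects the tensor product so that the equivariant
objects still form a tensor category. This category is $\C(G,K)$. Forgetting
the equivariant structure is a fiber functor, and the resulting quantum group
is a compact bicrossed product; see \cite[Proposition 6.1]{VV} and \cite{FMP}.

A complement is a cocompact lattice, so it can only exist if $G$ is unimodular.
Vaes and Valvekens asked the following in \cite[Remark 6.2]{VV}; see also
\cite[Remark 3.7]{Va}.
\begin{enumerate}
\item[(1)] Does a fiber functor on $\C(G,K)$ force $K$ to have a complement?
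\item[(2)] Can $\C(G,K)$ have a fiber functor when $G$ is not unimodular?
\end{enumerate}
Taken literally, (1) fails already for finite groups: by Ostrik's
classification \cite{Os}, the Klein subgroup of $\Alt(5)$ is a counterexample.
The substance of the question is whether a fiber functor forces $G$ to contain
a lattice. We answer this negatively, and we answer (2) affirmatively.

\medbreak We
give the equivariant objects coefficients in a noncommutative algebra on which $K$ acts
like on its regular representation, and then take invariants. We call the
required datum a \emph{Galois system}; see Definition \ref{def-system}. Every
Galois system gives a fiber functor (Theorem \ref{thm-functor}).

Conversely, unitary fiber functors on $\C(G,K)$ are in bijection with conjugacy
classes of pairs $(P,N)$, where $P$ is a closed subgroup with $G=PK$ and $N$ is
a Galois system for $P$ with trivial center. This is Theorem \ref{thm-class}.
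Thus a fiber functor does force a factorization of $G$, but the second factor
need not be discrete. The subgroup $P$ determines the dimensions of the
representations of the quantum group, and the quantum group is coamenable
exactly when $P$ is amenable (Theorem \ref{thm-coam}).

\medbreak Our main example is Neretin's group of the trivalent tree \cite{Ne}.
It is simple \cite{Ka} and compactly generated \cite{CDM}, it has no lattices
\cite{BCGM}, and it even has no non-trivial invariant random subgroups
\cite{Zh}. We prove that its category is nevertheless the representation
category of a compact matrix quantum group of Kac type. The coefficients lie in
the even Clifford algebra of the locally constant functions on the boundary of
the tree. The proof uses a second matched pair, formed by $K$ and the monoid of
binary words. For trees of higher valency we show that no unitary fiber functor
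exists. See Theorems \ref{thm-ner} and \ref{thm-ner-no}.

\medbreak Concerning (2), we show that a subgroup of $\QQ_{>0}$ is the range of
the modular function of a group admitting a dimension-preserving fiber functor
if and only if it consists of squares (Theorem \ref{thm-modular}). For
instance, the stabilizer of an end of the $(d+1)$-regular tree admits a unitary
fiber functor if and only if $d$ is a square. For these $d$ we obtain
coamenable quantum groups, not of Kac type, which are monoidally equivalent to
the bicrossed product attached to the tree (Corollary \ref{cor-tree}).

\medbreak For finite $G$, Theorem \ref{thm-class} amounts to a case of
Ostrik's classification \cite{Os}. For $G=K$ it belongs to the theory of
ergodic actions of full multiplicity of Wassermann \cite{Was} and Landstad
\cite{La}. The algebra that we attach to a fiber functor is a version with many
objects of the link algebra of \cite[Theorem 3.9]{BDV}; compare \cite{DCT}.
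Spin constructions for Neretin's groups go back to \cite{Ne}. Earlier work
related to the finite levels of our example is indicated in Remark
\ref{rem-credit}.

\medbreak Section \ref{sec-prel} fixes the notation. Galois systems are
introduced in Section \ref{sec-systems}, and their fiber functors in Section
\ref{sec-functor}. Section \ref{sec-class} contains the classification, and
Section \ref{sec-prop} its consequences for the quantum groups. The examples
occupy Section \ref{sec-ex}. The existence results there depend only on
Sections \ref{sec-prel}--\ref{sec-functor}.

\section{Preliminaries}\label{sec-prel}

Throughout, $G$ is a totally disconnected locally compact group with left Haar
measure $\mu$, and $K$ is a compact open subgroup. We put $X=G/K$, with base
point $o$, and we write $G_x$ and $G_{x,y}$ for stabilizers. An action is
\emph{smooth} if every vector has an open stabilizer. Inner products are linear
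in the second variable. Our reference for C$^*$-tensor categories and compact
quantum groups is \cite{NT}.

\subsection{Equivariant bundles}\label{ss-bundles}

An object of $\C(G,K)$ is a family $E=(E_{x,y})_{x,y\in X}$ of finite
dimensional Hilbert spaces, supported on finitely many $G$-orbits, with a smooth
action of $G$ by unitaries $E_{x,y}\to E_{gx,gy}$. Each row and each column of
$E$ has finitely many nonzero entries. Morphisms are equivariant families of
linear maps. The unit $\uno$ is the trivial line bundle on the diagonal, and
$$(E\otimes E')_{x,z}=\bigoplus_{y}E_{x,y}\otimes E'_{y,z},\qquad
\overline E_{x,y}=\overline{E_{y,x}}.$$
The irreducible objects supported on the orbit of $(x,y)$ correspond to the
irreducible representations of $G_{x,y}$. The objects supported on the diagonal
form a copy of $\Rep K$.

Define $R_E:\uno\to\overline E\otimes E$ by $R_E^*(\bar e\otimes f)=\langle
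e,f\rangle$, for $e,f\in E_{x,y}$. Then $(R_E,R_{\overline E})$ solves the
conjugate equations. The intrinsic dimension of an irreducible object is
$\|R_E\|\,\|R_{\overline E}\|$, so that of an arbitrary object is
\begin{equation}\label{eq-dim}
d_G(E)=\sum_x w_G(x,o)\dim E_{x,o},\qquad
w_G(x,y)=\Bigl(\frac{|G_x\,y|}{|G_y\,x|}\Bigr)^{1/2}.
\end{equation}
Since $w_G(x,y)^2=\mu(G_x)/\mu(G_y)$, the modular function of $G$ is
$\Delta_G(g)=w_G(go,o)^{-2}$.

\medbreak We shall change the group in three ways. A closed subgroup $P$ with
$G=PK$ is transitive on $X$, and there is a unitary tensor functor
$\Res:\C(G,K)\to\C(P,P\cap K)$. If $O$ is a subgroup containing $K$, then
$\C(O,K)$ is the full tensor subcategory of bundles supported on pairs with the
same image in $G/O$. If $U\subseteq K$ is closed and normal in $G$, then
$\C(G/U,K/U)$ is the full tensor subcategory on which $U$ acts trivially.

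\subsection{Matched pairs and crossed actions}\label{ss-crossed}

Let $\Gamma$ be a complement of $K$. The equation $ks=(k\rhd s)(k\lhd s)$, with
$k\rhd s\in\Gamma$ and $k\lhd s\in K$, defines a matched pair. An object $E$ is
determined by the $\Gamma$-graded space $\bigoplus_sE_{o,so}$ with its action of
$K$. On a tensor product this action reads
$$k(e\otimes e')=ke\otimes(k\lhd s)e',\qquad \deg e=s.$$
Up to exchanging left and right, and allowing infinite groups, this is the
construction of \cite[Theorem 5.1]{Na} applied to $\Gamma$-graded Hilbert
spaces.

\subsection{Fiber functors and compact quantum groups}\label{ss-cqg}

By a \emph{fiber functor} we always mean a unitary tensor functor $F$ to finite
dimensional Hilbert spaces. Isomorphisms of fiber functors are unitary and
monoidal. A fiber functor $F$ on $\C(G,K)$ determines a compact quantum group
$\GG_F$ with representation category $\C(G,K)$. It is of Kac type if and only if
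$F$ is \emph{dimension-preserving}, that is, $\dim F(E)=d_G(E)$ for all $E$.

We shall use the Kesten criterion \cite{Ba}, \cite[Section 2.7]{NT}: the quantum
group $\GG_F$ is coamenable if and only if
\begin{equation}\label{eq-kesten}
\lim_n\,\bigl(\dim\End(E^{\otimes n})\bigr)^{1/2n}=\dim F(E)
\end{equation}
for every self-conjugate object $E$.

\section{Galois systems}\label{sec-systems}

\begin{definition}\label{def-system}
A \emph{Galois system} for $G$ over $X$ consists of:
\begin{itemize}
\item complex vector spaces $N_{x,y}$, $x,y\in X$, with associative bilinear
products $N_{x,y}\times N_{y,z}\to N_{x,z}$ and units $0\neq1_x\in N_{x,x}$;
\item an antilinear, antimultiplicative involution $*:N_{x,y}\to N_{y,x}$;
\item a smooth action of $G$ by linear maps $N_{x,y}\to N_{gx,gy}$, preserving
products and the involution.
\end{itemize}
We require three conditions.
\begin{enumerate}
\item[(a)] For every finite $S\subseteq X$, the $*$-algebra
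$\bigoplus_{x,y\in S}N_{x,y}$ is a directed union of finite dimensional
C$^*$-algebras.
\item[(b)] For all $x,y$, the unit $1_x$ lies in the span of $N_{x,y}N_{y,x}$.
\item[(c)] We have $N_{o,o}^K=\CC1_o$, and $\dim N_{o,o}^U\geq[K:U]$ for
arbitrarily small open normal subgroups $U$ of $K$.
\end{enumerate}
The system is \emph{central} if the center of $N_{o,o}$ is $\CC1_o$.
\end{definition}

Fix a Galois system $N$. Let $\varphi_x(a)1_x$ be the average of $a\in N_{x,x}$
over $G_x$. By smoothness this is a finite average, so (a) gives
\begin{equation}\label{eq-pos}
\varphi_y(a^*a)>0\qquad\text{for }0\neq a\in N_{x,y}.
\end{equation}

\begin{lemma}\label{lem-galois}
The functional $\varphi=\varphi_o$ is a trace, and $\dim N_{o,o}^U\leq[K:U]$ for
every open normal subgroup $U$ of $K$. If equality holds, there are finitely
many $a_j,b_j\in N_{o,o}^U$ such that
\begin{equation}\label{eq-galois}
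\sum_jh(a_j)\,b_j=\delta_{h,1}1_o,\qquad h\in K/U.
\end{equation}
\end{lemma}

\begin{proof}
By (a) and smoothness, $N_{o,o}$ is a directed union of $K$-stable unital finite
dimensional C$^*$-subalgebras $B$. The normalized trace of the regular
representation of $B$ is $K$-invariant, hence equal to $\varphi$ on $B$. So
$\varphi$ is a trace.

Suppose $B\subseteq N_{o,o}^U$ and put $H=K/U$. For $a,a',b,b'\in B$ we have
$$\frac1{|H|}\sum_{h\in H}\varphi\bigl((h(a)b)^*\,h(a')b'\bigr)
=\varphi(a^*a')\,\varphi(b^*b').$$
By \eqref{eq-pos}, the linear map sending $a\otimes b\in B\otimes B$ to the
function $h\mapsto h(a)b$ from $H$ to $B$ is injective. Thus $\dim B\leq|H|$,
and so $\dim N_{o,o}^U\leq|H|$. If equality holds, the map is bijective for
$B=N_{o,o}^U$, and this gives \eqref{eq-galois}.
\end{proof}

\begin{lemma}\label{lem-trace}
If $N$ is central, every tracial linear functional $\tau$ on $N_{x,x}$ is a
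multiple of $\varphi_x$.
\end{lemma}

\begin{proof}
We may take $x=o$. Let $b\in N_{o,o}$, and let $U$ be an open normal subgroup
of $K$ fixing $b$. Let $\tau_U$ be the composition of $\tau$ with averaging over
$U$. It is again tracial. As $N_{o,o}^U$ is finite dimensional, there is $z\in
N_{o,o}^U$ with $\tau(c)=\varphi(zc)$ for $c\in N_{o,o}^U$. Then
$\tau_U(c)=\varphi(zc)$ for all $c\in N_{o,o}$, because both sides are
$U$-invariant. The trace property gives $\varphi((zc-cz)c')=0$ for all $c,c'$.
Hence $z$ is central, so $z=\tau(1_o)1_o$ and
$\tau(b)=\tau(1_o)\varphi(b)$.
\end{proof}

\section{The functor $F_N$}\label{sec-functor}

Let $N$ be a Galois system and $E\in\C(G,K)$. Consider the right
$N_{y,y}$-modules
$$M_y(E)=\bigoplus_xE_{x,y}\otimes N_{x,y},\qquad y\in X.$$
After choosing orthonormal bases in the $E_{x,y}$, their elements are finite
columns with entries in $N$. So for $m,m'\in M_y(E)$ we have products
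$$m^*m'\in N_{y,y},\qquad
m\,m'^*\in\bigoplus_{x,x'}\Hom(E_{x',y},E_{x,y})\otimes N_{x,x'}.$$
The last algebra has a unit, which we denote by $1$.

Let $F_N(E)$ be the space of $G$-invariant families $\xi=(\xi_{x,y})$, with
$\xi_{x,y}\in E_{x,y}\otimes N_{x,y}$. Write $\xi_y\in M_y(E)$ for the column
indexed by $y$. Then $\xi\mapsto\xi_o$ identifies $F_N(E)$ with $M_o(E)^K$. By
(c) and \eqref{eq-pos}, the formula
$\langle\xi,\eta\rangle1_y=\xi_y^*\eta_y$ defines an inner product on $F_N(E)$,
which does not depend on $y$.

We call a finite orthonormal family $(\xi^i)$ in $F_N(E)$ \emph{complete} if
\begin{equation}\label{eq-complete}
\sum_i\xi^i_y(\xi^i_y)^*=1
\end{equation}
for one, and hence every, $y\in X$. Multiplying \eqref{eq-complete} on the right
by $\eta_y$ shows that a complete family is a basis of $F_N(E)$.

\begin{lemma}\label{lem-complete}
For every $E$, the space $F_N(E)$ contains a complete family.
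\end{lemma}

\begin{proof}
Let $m\in M_o(E)$. Choose $U$ as in (c) fixing $m$, and $a_j,b_j$ as in
\eqref{eq-galois}. Then
$$m=\sum_j\Bigl(\sum_{h\in K/U}h(ma_j)\Bigr)b_j,$$
so the module $M_o(E)$ is generated by its $K$-invariant elements. By (b), the
element $1$ is a finite sum of products $m\,m'^*$. Therefore
$1=\sum_i\xi^i_om_i^*$ for a finite orthonormal family $(\xi^i)$ in $F_N(E)$ and
some $m_i\in M_o(E)$. Multiplying on the left by $(\xi_o^i)^*$ we find
$m_i=\xi^i_o$.
\end{proof}

\begin{theorem}\label{thm-functor}
Let $N$ be a Galois system. Then $F_N$ is a fiber functor on $\C(G,K)$, with
tensor structure $\xi\otimes\eta\mapsto\xi\eta$, where
$$(\xi\eta)_{x,z}=\sum_y\xi_{x,y}\,\eta_{y,z}\in
\bigoplus_yE_{x,y}\otimes E'_{y,z}\otimes N_{x,z}.$$
If $N$ is central, then $F_N$ is dimension-preserving.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-complete}, $F_N$ is a $*$-functor to finite dimensional
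Hilbert spaces. We have $F_N(\uno)=\CC$, and the product is natural, associative
and unital. It is isometric, since
$$(\xi\eta)_z^*(\xi'\eta')_z=\sum_y\eta_{y,z}^*\,(\xi_y^*\xi'_y)\,\eta'_{y,z}
=\langle\xi,\xi'\rangle\langle\eta,\eta'\rangle1_z.$$
Let $(\xi^i)$ and $(\eta^j)$ be complete families. Summing first over $j$ and
then over $i$, we see that $(\xi^i\eta^j)$ satisfies \eqref{eq-complete}. It is
therefore a basis of $F_N(E\otimes E')$, and the product is unitary.

\medbreak Assume that $N$ is central. Given $x,y$, write $1_x=\sum_ja_jb_j$ with
$a_j\in N_{x,y}$ and $b_j\in N_{y,x}$. Put $\tau(c)=\sum_j\varphi_y(b_jca_j)$
for $c\in N_{x,x}$. As $\varphi_y$ is a trace, $\tau(ab)=\varphi_y(ba)$ for
$a\in N_{x,y}$ and $b\in N_{y,x}$. In particular
$\tau(cc')=\sum_j\tau(ca_j\,b_jc')=\tau(c'c)$ for $c,c'\in N_{x,x}$. By Lemma
\ref{lem-trace} there is a scalar $\lambda(x,y)$ such that
$$\varphi_y(ba)=\lambda(x,y)\,\varphi_x(ab),\qquad a\in N_{x,y},\ b\in N_{y,x}.$$
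Taking $b=a^*\neq0$ shows that $\lambda$ is positive and $G$-invariant, and that
$\lambda(y,x)=\lambda(x,y)^{-1}$. Now \eqref{eq-complete} gives
$$\dim F_N(E)=\sum_i\varphi_y\bigl((\xi^i_y)^*\xi^i_y\bigr)
=\sum_x\lambda(x,y)\dim E_{x,y}.$$
Let $E$ be the trivial line bundle on the orbit of $(x,y)$. A tensor functor
preserves duals, so $\dim F_N(E)=\dim F_N(\overline E)$. This says that
$|G_y\,x|\,\lambda(x,y)=|G_x\,y|\,\lambda(x,y)^{-1}$. Hence $\lambda=w_G$, and
we conclude by \eqref{eq-dim}.
\end{proof}

\section{Classification of fiber functors}\label{sec-class}

Consider pairs $(P,M)$, where $P$ is a closed subgroup with $G=PK$ and $M$ is a
central Galois system for $P$ over $X$, taken up to isomorphism. The
\emph{conjugate} of $(P,M)$ by $g\in G$ consists of $gPg^{-1}$ and the spaces
$M_{g^{-1}x,g^{-1}y}$.

\begin{theorem}\label{thm-class}
The assignment $(P,M)\mapsto F_M\circ\Res$ induces a bijection from the
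conjugacy classes of such pairs onto the isomorphism classes of fiber functors
on $\C(G,K)$.
\end{theorem}

The fiber functor of the bicrossed product corresponds to a complement
$P=\Gamma$ and $M_{x,y}=\CC$. We prove two propositions before the theorem.

\medbreak Let $F$ be a fiber functor on $\C(G,K)$; we suppress its tensor
structure from the notation. Let $N^F_{x,y}$ be spanned by symbols $[e,v]$, for
$E\in\C(G,K)$, $e\in E_{x,y}$ and $v\in F(E)$. These are antilinear in $e$,
linear in $v$, and satisfy $[e,F(T)v]=[T^*e,v]$ for all morphisms $T$. By
semisimplicity,
\begin{equation}\label{eq-PW}
N^F_{x,y}=\bigoplus_{E\text{ irreducible}}\overline{E_{x,y}}\otimes F(E).
\end{equation}
The pairing $F(R_E^*)$ is non-degenerate, so for $v\in F(E)$ there is a unique
$v^\bullet\in F(\overline E)$ with $F(R_E^*)(v^\bullet\otimes v')=\langle
v,v'\rangle$ for all $v'$. We set
$$[e,v][e',v']=[e\otimes e',v\otimes v'],\qquad
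[e,v]^*=[\bar e,v^\bullet],\qquad g[e,v]=[ge,v].$$

\begin{proposition}\label{prop-link}
These formulas make $N^F$ a Galois system for $G$, and $F\cong F_{N^F}$.
\end{proposition}

\begin{proof}
The product is well defined, associative and unital because $F$ is a tensor
functor, and the action is smooth. From the formula for $R_E$ we get
$(F(T)v)^\bullet=F(\overline T)v^\bullet$ and $(v\otimes
v')^\bullet=v'^\bullet\otimes v^\bullet$. So $*$ is well defined and
antimultiplicative. If $(v_i)$ is an orthonormal basis of $F(E)$, the conjugate
equations give $F(R_{\overline E})(1)=\sum_iv_i\otimes v_i^\bullet$. It follows
that $v^{\bullet\bullet}=v$, so $*$ is an involution.

Define a $G$-invariant family by $\xi(v)_{x,y}=\sum_le_l\otimes[e_l,v]$, where
$(e_l)$ is an orthonormal basis of $E_{x,y}$. Moving $R_E$ and $R_{\overline E}$
across the symbols, we obtain
\begin{align}
\label{eq-orth1}\xi(v)_y^*\,\xi(v')_y&=F(R_E^*)(v^\bullet\otimes v')\,1_y
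=\langle v,v'\rangle1_y,\\
\label{eq-orth2}\sum_i[e,v_i][e',v_i]^*
&=[e\otimes\bar e',F(R_{\overline E})(1)]=\delta_{x,x'}\langle e,e'\rangle1_x,
\end{align}
for $e\in E_{x,y}$ and $e'\in E_{x',y}$. Condition (b) follows from
\eqref{eq-orth2}.

By \eqref{eq-PW}, the $K$-invariants of $N^F_{o,o}$ are the scalars, and
$\dim(N^F_{o,o})^U=\dim F(\rho)$, where $\rho$ is the regular representation of
$K/U$. Since $\rho\otimes\rho$ is a sum of $[K:U]$ copies of $\rho$, this
dimension is $[K:U]$. Hence (c) holds, and the averages $\varphi_y$ are defined.

For $E,E'$ irreducible, $\varphi_y([e,v]^*[e',v'])$ is a $G_{x,y}$-invariant
sesquilinear function of $e\in E_{x,y}$ and $e'\in E'_{x,y}$. By Schur's lemma
it vanishes if $E\not\cong E'$. If $E=E'$, Schur's lemma and \eqref{eq-orth1}
show that it equals
$$\frac{\langle e',e\rangle\langle v,v'\rangle}{|G_y\,x|\dim E_{x,y}}.$$
Thus \eqref{eq-pos} holds, and $\bigoplus_{x,y\in S}N^F_{x,y}$ has a faithful
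positive functional for every finite $S$. By \eqref{eq-PW}, the invariants of
an open subgroup fixing $S$ pointwise form a finite dimensional $*$-subalgebra,
which is then a C$^*$-algebra. This proves (a).

Finally, $v\mapsto\xi(v)$ is natural and multiplicative. By \eqref{eq-orth1} and
\eqref{eq-orth2} it takes an orthonormal basis to a complete family, so it is
unitary.
\end{proof}

Now let $N$ be any Galois system for $G$. Let $Z$ be the $*$-algebra of families
$(z_x)$, $z_x\in N_{x,x}$, such that $z_xa=az_y$ for all $a\in N_{x,y}$. The
group $G$ acts on $Z$. The map $z\mapsto z_o$ is a $K$-equivariant isomorphism
onto the center of $N_{o,o}$. Its inverse is given by $z_x=\sum_ja_jz_ob_j$,
where $1_x=\sum_ja_jb_j$ as in (b). In particular the action on $Z$ is smooth.

As $Z$ is the union of the finite dimensional commutative C$^*$-algebras $Z^U$,
it is the algebra of locally constant functions on the profinite space $Y$ of
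its characters. By (c), $K$ is transitive on the spectrum of each $Z^U$, and
hence on $Y$ by compactness.

For $\chi\in Y$, the stabilizer $P_\chi$ is therefore a closed subgroup with
$G=P_\chi K$. It acts on the \emph{stalk} $N^\chi=N/(\ker\chi)N$. An element $a$
vanishes in $N^\chi$ exactly when $pa=0$ for some projection $p\in Z$ with
$\chi(p)=1$. So the units do not vanish there. Since $Y$ is compact, an element
that vanishes in every stalk is zero.

\begin{proposition}\label{prop-stalk}
The stalk $N^\chi$ is a central Galois system for $P_\chi$, and
$F_N\cong F_{N^\chi}\circ\Res$.
\end{proposition}

\begin{proof}
Write $P=P_\chi$ and $M=N^\chi$. Conditions (a) and (b) pass to quotients.

Let $b\in M_{o,o}$, and choose a lift $a\in N_{o,o}$. Let $K'$ be the stabilizer
of $a$ in $K$. It is open, so the orbit $K'\chi$ is open and closed in $Y$. Let
$p\in Z$ be its indicator function.

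Suppose that $b$ is central. The image of $pa$ in the stalk at $k\chi$, $k\in
K'$, is $k(b)$, and its image in the other stalks is zero. Thus $pa$ is central
in every stalk, hence in $N_{o,o}$. Its image $b$ is then a scalar.

Suppose instead that $b$ is $P_o$-invariant. Averaging the lift over $P_o$, we
may assume that $P_o\subseteq K'$. Then $\sum_{k\in K/K'}k(pa)$ is a
$K$-invariant lift of $b$. So again $b$ is a scalar.

Let $U$ be as in (c). An element of $N_{o,o}^U$ is determined by its images at
representatives $k\chi$ of the $[K:UP_o]$ orbits of $U$ on $Y$. The image at
$k\chi$ lies in $k(M_{o,o}^{U\cap P})$. Therefore
$$\dim M_{o,o}^{U\cap P}\geq\frac{[K:U]}{[K:UP_o]}=[P_o:U\cap P].$$
We have shown that $M$ is a central Galois system. The quotient map induces a
natural multiplicative isometry $F_N(E)\to F_M(\Res E)$. It takes complete
families to complete families, so it is unitary.
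\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
The action of $g$ on the objects of $\C(G,K)$ gives an isomorphism between the
functors of a pair and of its conjugate by $g$. So the map is well defined, and
it is surjective by Propositions \ref{prop-link} and \ref{prop-stalk}.

Let $F=F_M\circ\Res$ for a pair $(P,M)$, and put $N=N^F$. The pairs
$(P_\chi,N^\chi)$ are conjugate to each other and depend only on the isomorphism
class of $F$. For injectivity it suffices to show that $(P,M)$ is one of them.

Define $\theta:N\to M$ by $\theta[e,\xi]=(e^*\otimes\id)(\xi_{x,y})$. This map
is multiplicative and $P$-equivariant. It preserves the involution, because
$\xi^\bullet$ is the family of adjoints of the $\xi_{x,y}$. To see that it is
surjective, let $W\subseteq M_{x,y}$ be a finite dimensional
$P_{x,y}$-submodule. As $P_{x,y}$ is a closed subgroup of the compact group
$G_{x,y}$, there is $E\in\C(G,K)$ such that $E_{x,y}$ contains the dual of $W$.
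The canonical invariant element of $E_{x,y}\otimes W$ extends to some $\xi\in
F(E)$, and $W$ is spanned by the elements $\theta[e,\xi]$.

Since $M$ is central, $\theta$ restricts to a character $\chi$ of $Z$. Then
$P\subseteq P_\chi$, and $\theta$ factors through $N^\chi$. By Lemma
\ref{lem-trace}, the induced map $N^\chi\to M$ preserves the traces $\varphi_y$.
By \eqref{eq-pos} it is injective, hence an isomorphism.

In particular the $P_o$-invariants of $N^\chi_{o,o}$ are the scalars. Every
irreducible representation of $(P_\chi)_o$ occurs in $N^\chi_{o,o}$, by Lemma
\ref{lem-complete}. So no non-trivial one has a nonzero $P_o$-fixed vector, and
this forces $P_o=(P_\chi)_o$. As $P$ is transitive on $X$, we get $P=P_\chi$.
\end{proof}

\section{Main properties}\label{sec-prop}

We now read off properties of $\GG_F$ from the groups $G$ and $P$. For a
self-conjugate object $E$, let $A_E$ be the symmetric operator on $\ell^2(X)$
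with entries $\dim E_{x,y}$.

\begin{lemma}\label{lem-growth}
We have $\lim_n(\dim\End(E^{\otimes n}))^{1/2n}=\|A_E\|$.
\end{lemma}

\begin{proof}
Write $A=A_E$. The algebra $\End(E^{\otimes n})$ consists of the $K$-invariants
of $\bigoplus_x\End((E^{\otimes n})_{x,o})$. Its dimension is thus at most
$(A^{2n})_{o,o}\leq\|A\|^{2n}$.

Fix $m\geq1$. Choose a finite $K$-stable set $S\ni o$ so large that the
compression $A_S$ satisfies $(A_S^{2m})_{o,o}=(A^{2m})_{o,o}$. Choose an open
normal subgroup $U$ of $K$ acting trivially on $S$ and on $E_{x,y}$ for $x,y\in
S$. Let $W_x\subseteq(E^{\otimes n})_{x,o}$ be the sum of the terms indexed by
paths in $S$. Then $K/U$ acts on $\bigoplus_x\End(W_x)$ with non-negative
character, and this space has dimension $(A_S^{2n})_{o,o}$. Using Jensen's
inequality we get, for $n\geq m$,
$$[K:U]\dim\End(E^{\otimes n})\geq(A_S^{2n})_{o,o}\geq
\bigl((A^{2m})_{o,o}\bigr)^{n/m}.$$
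By transitivity all the basis vectors of $\ell^2(X)$ have the same spectral
measure for $A$. Hence $((A^{2m})_{o,o})^{1/2m}$ tends to $\|A\|$, and the lemma
follows.
\end{proof}

\begin{theorem}\label{thm-coam}
Let $F$ be the fiber functor of a pair $(P,M)$.
\begin{enumerate}
\item[(i)] For every $E$ we have $\dim F(E)=\sum_xw_P(x,o)\dim E_{x,o}$.
\item[(ii)] The quantum group $\GG_F$ is coamenable if and only if $P$ is
amenable.
\item[(iii)] If $G$ is amenable, then $F$ is dimension-preserving.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{thm-functor} applied to $P$.

For (ii) we write $A_E$ as a convolution operator, as in \cite{SW}. Normalize
the left Haar measure of $P$ so that $P_o$ has measure one. Let $\rho$ be the
unitary right regular representation of $P$. Its space of $P_o$-fixed vectors is
$\ell^2(X)$. For $E$ self-conjugate, put $f(h)=w_P(ho,o)\dim E_{o,ho}$. Then
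$\rho(f)$ equals $A_E$ on $\ell^2(X)$ and vanishes on the orthogonal complement.
By (i), $\int f=\dim F(E)$. In view of \eqref{eq-kesten} and Lemma
\ref{lem-growth}, $\GG_F$ is coamenable exactly when $\|\rho(f)\|=\int f$ for
all these functions $f$.

Recall that $P$ is amenable if and only if $\rho$ has almost invariant vectors
\cite[Appendix G]{BHV}. In that case the equality holds. Conversely, suppose
that it holds. Then there are non-negative unit vectors $\zeta_n\in\ell^2(X)$
such that
$$\int f(h)\bigl(1-\langle\zeta_n,\rho(h)\zeta_n\rangle\bigr)\,dh\to0.$$
The integrand is non-negative and constant on double cosets of $P_o$. So
$\langle\zeta_n,\rho(h)\zeta_n\rangle\to1$ uniformly on the support of $f$. Any
compact subset of $P$ lies in such a support, whence $P$ is amenable.

If $G$ is amenable, so is $P$. The same computation for both groups gives
$\dim F(E)=\|A_E\|=d_G(E)$ for self-conjugate $E$. Applying this to
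$E\oplus\overline E$ proves (iii).
\end{proof}

\begin{proposition}\label{prop-matrix}
Suppose that $G$ is compactly generated and acts faithfully on $X$. Then $\GG_F$
is a compact matrix quantum group, for every fiber functor $F$.
\end{proposition}

\begin{proof}
There is a connected, locally finite, $G$-invariant graph with vertex set $X$.
Let $E$ be the trivial line bundle on its oriented edges. Then $(E^{\otimes
n})_{x,y}$ is the permutation representation on the paths of length $n$ from $x$
to $y$. Let $\pi$ be an irreducible representation of $G_{x,y}$. By faithfulness
and compactness, the pointwise stabilizer in $G_{x,y}$ of some finite set lies
in $\ker\pi$. The span of the orbit of a path through this set contains $\pi$.
Hence $E$ generates $\C(G,K)$.
\end{proof}

\section{Some families of examples}\label{sec-ex}

\subsection{Neretin's groups}

Let $d\geq2$. Consider the rooted tree in which the root has two children and
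every other vertex has $d$ children. Its automorphism group $K_d$ is the
stabilizer of an edge in the automorphism group of the $(d+1)$-regular tree. Let
$U_n\subseteq K_d$ be the pointwise stabilizer of the $n$-th level. Let
$\partial$ be the boundary, and let $[v]\subseteq\partial$ be the cylinder below
a vertex $v$.

\emph{Neretin's group} $\Ner_d$ consists of the homeomorphisms of $\partial$
that are given, on each cylinder of some finite partition, by an isomorphism
between the subtrees below two vertices. It has a group topology in which $K_d$
is compact and open. It is simple \cite{Ka}, it is compactly generated
\cite{CDM}, and it contains no lattice \cite{BCGM}.

\medbreak Take $d=2$ and $K=K_2$. The vertices are the finite binary words. The
group $K$ and the monoid of words form a matched pair: for $k\in K$ and a word
$v$, the element $k\lhd v\in K$ is defined by $k(vu)=(kv)\,((k\lhd v)u)$ for all
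words $u$. Put $\sigma(k,v)=-1$ if $k\lhd v$ exchanges the letters $0$ and $1$,
and $\sigma(k,v)=1$ otherwise. Then
\begin{equation}\label{eq-cocycle}
\sigma(kl,v)=\sigma(k,lv)\,\sigma(l,v).
\end{equation}
The map $k\mapsto\sigma(k,\cdot)$ is a bijection from $K$ onto the set of all
sign functions on words. Under it, $U_n$ corresponds to the functions equal to
$1$ on words of length less than $n$. In particular $[K:U_n]=2^{2^n-1}$.

Let $\nu$ be the uniform probability measure on $\partial$. Let $V\subseteq
L^2(\partial,\nu)$ be the space of real locally constant functions. For
$g\in\Ner_2$ the derivative $dg_*\nu/d\nu$ is locally constant, so
$$g\cdot f=(dg_*\nu/d\nu)^{1/2}\,(f\circ g^{-1})$$
defines a smooth orthogonal representation on $V$. The Clifford algebra of $V$
is the unital complex $*$-algebra generated by self-adjoint elements $c(f)$,
linear in $f\in V$, with $c(f)^2=\|f\|^2$. Let $A$ be its even part. The group
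$\Ner_2$ acts smoothly on $A$ by $*$-automorphisms.

\begin{theorem}\label{thm-ner}
The spaces $N_{x,y}=A$ form a central Galois system for $\Ner_2$. Consequently
$$F(E)=\Bigl(\bigoplus_xE_{x,o}\otimes A\Bigr)^{K_2}$$
is a dimension-preserving fiber functor, and $\C(\Ner_2,K_2)$ is the
representation category of a compact matrix quantum group of Kac type.
\end{theorem}

\begin{proof}
The constant function $1$ and the Haar functions
$h_v=2^{|v|/2}(1_{[v0]}-1_{[v1]})$ form an orthonormal basis of $V$. For $k\in
K$ we have $k\cdot1=1$ and $k\cdot h_v=\sigma(k,v)h_{kv}$. The elements
$\gamma_v=i\,c(1)c(h_v)$ are anticommuting self-adjoint unitaries, and
\begin{equation}\label{eq-gamma}
k(\gamma_v)=\sigma(k,v)\,\gamma_{kv}.
\end{equation}
Their ordered products $\gamma_S$, over the finite sets of words $S$, form a
basis of $A$.

Let $A_n$ be the subalgebra generated by the $\gamma_v$ with $|v|<n$. It is a
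C$^*$-algebra of dimension $2^{2^n-1}$. This gives condition (a), and (b) is
trivial. By \eqref{eq-gamma}, $U_n$ fixes $A_n$, so $\dim A^{U_n}\geq[K:U_n]$.

The group $U_{n-1}$ fixes $A_{n-1}$, and it acts on the $\gamma_v$ with
$|v|=n-1$ through all possible changes of sign. Its invariants in $A_n$ are
therefore $A_{n-1}$. By induction $A_n^K=A_0=\CC$, which completes (c).

Let $S$ be non-empty. If $|S|$ is even, $\gamma_S$ anticommutes with $\gamma_v$
for $v\in S$. If $|S|$ is odd, it anticommutes with $\gamma_v$ for $v\notin S$.
Conjugation by each $\gamma_v$ is diagonal in the basis $(\gamma_S)$, so the
center of $A$ is $\CC$.

The remaining claims follow from Theorem \ref{thm-functor} and Proposition
\ref{prop-matrix}. The action on $X$ is faithful because $\Ner_2$ is simple.
\end{proof}

\begin{remark}\label{rem-credit}
Equation \eqref{eq-cocycle} says that $\sigma$ is a bijective $1$-cocycle. Such
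cocycles underlie the set-theoretical solutions of the Yang--Baxter equation in
\cite{LYZ}, which appear in \cite[Section 7]{Na}. They were used in \cite{EG} to
construct twists of finite group algebras. At level $n$, condition (c) says that
a half-spin representation of $\operatorname{Spin}(2^n)$ stays irreducible over
a Sylow $2$-subgroup of $\Alt(2^n)$. This finite statement is closely related to
Wagner's work on degrees of spin representations \cite{Wag}.
\end{remark}

\begin{theorem}\label{thm-ner-no}
If $d\geq3$, then $\C(\Ner_d,K_d)$ has no fiber functor.
\end{theorem}

\begin{proof}
Suppose it has one. Let $L$ be the $n$-th level, with $n$ large, and put
$m=|L|$. The group $\Ner_d$ has a compact open subgroup $U_n\rtimes\Sym(L)$
containing $K_d$. By Subsection \ref{ss-bundles} we get a fiber functor on
$\C(\Sym(L),W)$, where $W=K_d/U_n$. Let $(P,M)$ be its pair. Then
$\bigoplus_{x,y}M_{x,y}$ is a finite dimensional C$^*$-algebra with trivial
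center, so the action of $P$ on it comes from a projective representation. Let
$\omega$ be its cocycle. The corner $M_{o,o}$ has dimension $|P\cap W|$ and only
scalar invariants. Hence $P\cap W$ has an irreducible $\omega$-representation of
degree $r$, where $r^2=|P\cap W|$. By counting dimensions it is the only one.

\medbreak We next determine $P$. The group $W$ preserves the partition of $L$
into sets of siblings, and $PW=\Sym(L)$. So $P$ is transitive on the set $\Pi$
of partitions of $L$ into blocks of size $d$. As $m$ is large, there is a prime
$p>d$ with $m/2<p\leq m-4$. It divides $|\Pi|=m!/(d!^{m/d}(m/d)!)$, so $P$
contains a $p$-cycle. Let $L'$ be the $P$-orbit containing its support, and put
$s=|L\setminus L'|<m/2$.

By transitivity, the number of blocks meeting $L\setminus L'$ is the same for
all partitions in $\Pi$. Its minimum is $\lceil s/d\rceil$ and its maximum is
$\min(s,m/d)$, so $s\leq1$. The action on $L'$ is primitive, since the order of
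an imprimitive group has no prime factor greater than half the degree. By
Jordan's theorem \cite[Theorem 13.9]{Wie}, a primitive group of degree at least
$p+3$ with a $p$-cycle contains the alternating group. Thus $P$ is $\Alt(L')$
or $\Sym(L')$.

\medbreak The Schur multiplier of $P$ therefore has order two \cite{Sch}. So
$\omega$ is a coboundary on a Sylow $3$-subgroup $Q$ of $P\cap W$. Inducing a
one dimensional $\omega$-representation of $Q$, we see that $r$ divides $[P\cap
W:Q]$. Hence $|P\cap W|=r^2$ is prime to $3$. But $d\geq3$, so $P\cap W$
contains a $3$-cycle on a set of siblings inside $L'$. This is a contradiction.
\end{proof}

\subsection{Non-unimodular groups}

Let $C$ be an abelian group of order $q\geq2$, and put $B=C\times\widehat C$ and
$H=\ell^2(C)$. Conjugation by translations and by characters gives an action
$\alpha$ of $B$ on $\End(H)$ whose invariants are the scalars.

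Let $V_n$ be the compact group of sequences $(v_i)_{i\in\ZZ}$ in $B$ with
$v_i=0$ for $i<n$. Put
$$G_C=\Bigl(\bigcup_nV_n\Bigr)\rtimes\ZZ,\qquad K_C=V_0,$$
where $\ZZ$ acts by shifts and $V_0$ is open. The set $X=G_C/K_C$ consists of
the cosets $v+V_n$. Joining $v+V_n$ to $v+V_{n-1}$ makes it the
$(q^2+1)$-regular tree, and $G_C$ becomes a closed group of automorphisms fixing
an end. The modular function of $G_C$ has range $q^{2\ZZ}$.

\begin{proposition}\label{prop-shift}
The group $G_C$ has a central Galois system over $X$. Hence $\C(G_C,K_C)$ has a
dimension-preserving fiber functor.
\end{proposition}

\begin{proof}
Fix a projection $e\in\End(H)$ of rank one. For $x=v+V_n$ put
$$e_{x,i}=\alpha_{v_i}(e)\quad\text{if }i<n,\qquad
e_{x,i}=1\quad\text{if }i\geq n.$$
For any $x,y$ we have $e_{x,i}=e_{y,i}$ outside some finite set $J\subseteq\ZZ$.
Define
$$N_{x,y}=\varinjlim_J\ \bigotimes_{i\in J}e_{x,i}\End(H)e_{y,i},$$
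where $J$ runs over these sets and the connecting maps insert the projections
$e_{x,i}=e_{y,i}$. Products and adjoints are taken factor by factor. A sequence
$v$ acts by $\alpha_{v_i}$ on the $i$-th factor, and $\ZZ$ acts by shifting the
factors. These maps respect the projections and the connecting maps, and they
define a smooth action of $G_C$.

For a finite $S\subseteq X$ and a large $J$, the part of $\bigoplus_{x,y\in
S}N_{x,y}$ indexed by $J$ is the algebra of all operators on
$\bigoplus_{x\in S}\bigotimes_{i\in J}e_{x,i}H$. This gives (a) and (b). The
algebra $N_{o,o}$ is the algebraic tensor product $\bigotimes_{i\geq0}\End(H)$,
and $K_C=\prod_{i\geq0}B$ acts on it factor by factor. Its center and its
invariants are the scalars. For $n\geq0$ the subgroup $V_n$ fixes the product of
the first $n$ factors, whose dimension is $q^{2n}=[K_C:V_n]$. So (c) holds, and
Theorem \ref{thm-functor} applies.
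\end{proof}

\begin{theorem}\label{thm-modular}
For a subgroup $D$ of $\QQ_{>0}$, the following are equivalent:
\begin{enumerate}
\item[(i)] There is a pair $(G,K)$ such that $\Delta_G(G)=D$ and $\C(G,K)$ has a
dimension-preserving fiber functor.
\item[(ii)] Every element of $D$ is the square of a rational number.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). The trivial line bundle on the orbit of $(x,o)$ has dimension
$|Kx|\,w_G(x,o)$, which must be an integer. So $w_G$ takes rational values, and
(ii) follows.

Assume (ii). Let $\widetilde G$ be the restricted product, over all primes $p$,
of the groups $G_{\ZZ/p}$ relative to the subgroups $K_{\ZZ/p}$. Put
$K=\prod_pK_{\ZZ/p}$. Form the tensor product of the systems of Proposition
\ref{prop-shift}, restricted with respect to the units $1_o$. Conditions (a),
(b), (c) and centrality are checked on finitely many factors at a time, so this
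is a central Galois system for $\widetilde G$. The range of
$\Delta_{\widetilde G}$ is the group of all rational squares. The open subgroup
$G=\Delta_{\widetilde G}^{-1}(D)$ contains $K$ and has $\Delta_G(G)=D$.
Restricting the fiber functor to $\C(G,K)$ gives (i).
\end{proof}

\subsection{Bicrossed products attached to trees}

Let $T$ be the $(d+1)$-regular tree, $d\geq2$, and let $K$ be the stabilizer of
a vertex in $\Aut(T)$. The free product $\Gamma$ of $d+1$ groups of order two is
a complement of $K$. So $\C(\Aut(T),K)$ is the representation category of the
bicrossed product of $(K,\Gamma)$, which is of Kac type and not coamenable.

\begin{corollary}\label{cor-tree}
Let $G_\infty\subseteq\Aut(T)$ be the stabilizer of an end. The following are
equivalent:
\begin{enumerate}
\item[(i)] The integer $d$ is a square.
\item[(ii)] The category $\C(G_\infty,G_\infty\cap K)$ has a fiber functor.
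\item[(iii)] The bicrossed product of $(K,\Gamma)$ is monoidally equivalent to a
coamenable compact quantum group.
\end{enumerate}
A quantum group as in \textup{(iii)} is never of Kac type.
\end{corollary}

\begin{proof}
If $d=q^2$, then $G_\infty$ contains the vertex-transitive closed subgroup
$G_{\ZZ/q}$. Restriction and Proposition \ref{prop-shift} give (ii).

Assume (ii), and let $(P,M)$ be the pair of a fiber functor. The group
$G_\infty$ is amenable, being an extension of $\ZZ$ by an increasing union of
compact groups. So $P$ is amenable. Now $(P,M)$ is also a pair for $\Aut(T)$,
and Theorem \ref{thm-coam} gives (iii).

Assume (iii), with fiber functor $F$. Let $E$ be the trivial line bundle on the
oriented edges. Then $A_E$ is the adjacency operator of $T$, whose norm is
$2\sqrt d$. By \eqref{eq-kesten} and Lemma \ref{lem-growth}, $\dim F(E)=2\sqrt
d$. This is an integer, so $d$ is a square. The intrinsic dimension of $E$ is
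$d+1>2\sqrt d$, so $\GG_F$ is not of Kac type.
\end{proof}

\end{document}
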